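\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The imbalance of orientations of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caro, West, and Yuster asked how evenly the edges of an $r$-uniform hypergraph
can be ordered, when every $p$-set of vertices should occupy all $p$-sets of
positions about equally often. For fixed $p$, we show that the best error that
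can be guaranteed for all hypergraphs is $r^{(p-1)/2}$, up to a factor
$O(\sqrt{\log r})$. For $p\geq2$ and hypergraphs with at most $\exp(r^\delta)$
edges we find its exact order, which is $\sqrt{r^{p-1}/\log r}$.
\end{abstract}

\section{Introduction}

Every graph has an orientation in which the indegree and the outdegree of each
vertex differ by at most one. In~\cite{CWY}, Caro, West, and Yuster set out to
find how much of this fact survives in uniform hypergraphs. They use the
following degrees.

\begin{definition}
An {\em orientation} of an $r$-uniform hypergraph $\cH$ is a choice of a
bijection $\sigma_S:S\to[r]$ for every edge $S$. For a $p$-set $U$ of vertices
and a $p$-set $P\subseteq[r]$ of positions, $d_P(U)$ is the number of edges
$S\supseteq U$ with $\sigma_S(U)=P$.
\end{definition}

\noindent We measure an orientation by how far apart these degrees can be.

\begin{definition}
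The {\em $p$-imbalance} of an orientation is the maximum of $|d_P(U)-d_{P'}(U)|$
over all $U,P,P'$ of size $p$. We write $f(r,p,m)$ for the least $h$ such that
every $r$-uniform hypergraph with at most $m$ edges has an orientation of
$p$-imbalance at most $h$, and we set $f(r,p)=\sup_m f(r,p,m)$.
\end{definition}

Throughout, $1\leq p\leq r-1$, $N=\binom rp$, and $d(U)$ is the number of edges
containing $U$. Logarithms are natural.

An orientation of $p$-imbalance at most $1$ is called {\em $p$-equitable}. It is
shown in~\cite{CWY} that one always exists for $p=1$ and for $p=r-1$, and that
this can fail for other values of $p$. Cohen and Lochet~\cite{CL}, proving a
conjecture from~\cite{CWY}, showed that one exists when $r$ is large in terms of
$p$ and $\max_U d(U)$. For arbitrary hypergraphs, the only bounds we know of
come from general discrepancy theory. The method of Beck and Fiala~\cite{BF}
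gives $f(r,p)=O(N)$. The recent proof of the Koml\'os conjecture by Guo, Fang,
and Lu~\cite{GFL} gives $f(r,p)=O(\sqrt N)$, which is $O(r^{p/2})$ for fixed $p$.
We show that this is not the right exponent, and we find the right one.

\begin{theorem}\label{thm:all}
For all $1\leq p\leq r-1$,
$$\frac1{1000}\sqrt{\frac{N}{r\log r}}\ \leq\ f(r,p)\ \leq\ 700\sqrt{\binom{r-2}{p-1}}.$$
\end{theorem}

Note that the ratio of the two bounds is $O(\sqrt{\min(p,r-p)\log r})$. In
particular $f(r,p)=r^{(p-1)/2+o(1)}$ for every fixed $p$. The upper bound is a
constant in the two cases $p=1$ and $p=r-1$ of~\cite{CWY}. Our second result
shows that the lower bound, logarithm included, is the truth for all hypergraphs
up to a stretched exponential size, whatever their degrees.

\begin{theorem}\label{thm:exact}
Let $p\geq2$ be fixed. There are $\delta>0$ and $r_0$ such that, whenever
$r\geq r_0$ and $r^{701p^2}\leq m\leq\exp(r^\delta)$,
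$$\frac1{1000}\sqrt{\frac{N}{r\log r}}\ \leq\ f(r,p,m)\ \leq\ 400\sqrt{\frac{N}{r\log r}}.$$
\end{theorem}

We expect the restriction $m\leq\exp(r^\delta)$ to be unnecessary, but we have not
been able to remove it. For larger hypergraphs the factor $\sqrt{\log r}$ thus
remains open. Finally, the two positive cases of~\cite{CWY} are the only ones,
even when $r$ is small.

\begin{theorem}\label{thm:class}
Every $r$-uniform hypergraph has a $p$-equitable orientation if and only if
$p\in\{1,r-1\}$.
\end{theorem}

Our upper bounds allow repeated edges, and our examples have none. The upper
bounds are proved in Section~\ref{sec:algo} and the lower bounds in
Section~\ref{sec:obs}.

For Theorem~\ref{thm:all} we apply the Koml\'os theorem many times, each time to
a different set of positions. For Theorem~\ref{thm:exact} we must also profit
from the fact that an edge has $r!$ orientations. We use an idea of Liu, Sah, and
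Sawhney~\cite{LSS}: if a random walk has a concentrated stationary distribution,
then the sum of its steps is small. Smirnov and Vershynin~\cite{SV} used such
walks with distributions of small Fisher information on a cube. In both papers a
step is a multiple of one given vector. Here the steps are the $N\times N$
matrices
$$x(\pi)_{U,P}=\one[\pi(U)=P]-\frac1N\qquad\Big(U,P\in\tbinom{[r]}p\Big),$$
where $\pi$ is a permutation of $[r]$. Their length is about $\sqrt N$, far more
than the imbalance we aim for, and their set is not symmetric. The following
lemma, proved in Section~\ref{sec:steps}, provides the walk nonetheless.

\begin{lemma}\label{lem:step}
Let $p\geq2$ be fixed and $s=32\sqrt{N/(r\log r)}$. There is $\delta>0$ such that,
for all large $r$, there are a distribution $\varphi$ on $\R$ and a random triple
$(g,\pi,g')$ with the following properties. Each of the matrices
$g,g'\in\R^{N\times N}$ has independent entries of law $\varphi$, and with
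probability at least $1-\exp(-2r^\delta)$,
\begin{equation}\label{eq:success}
g'=g+x(\pi),\qquad \|g\|_\infty\leq3s,\qquad\|g'\|_\infty\leq3s.
\end{equation}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%

\section{Algorithms}\label{sec:algo}

Our first algorithm relies on the Koml\'os theorem, which is used nowhere else in
the paper. An elementary proof, with a larger constant, was given by Karingula
and Lovett~\cite{KL}.

\begin{theorem}[Guo, Fang, and Lu~\cite{GFL}]\label{thm:komlos}
If $v_1,\dots,v_m\in\R^d$ satisfy $\|v_i\|_2\leq1$, there are signs
$\varepsilon_i\in\{-1,1\}$ with $\|\sum_i\varepsilon_iv_i\|_\infty<3\sqrt{2\pi}<8$.
\end{theorem}

The rounding argument of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV} extends it
to more than two choices.

\begin{lemma}\label{lem:choice}
Let $Z_1,\dots,Z_m$ be random vectors in $\R^d$, each with a finite support of
Euclidean diameter at most $\rho$. One can choose $z_i$ in the support of $Z_i$
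so that $\|\sum_i(z_i-\E Z_i)\|_\infty\leq8\rho$.
\end{lemma}

\begin{proof}
By approximation we may assume that all probabilities are multiples of $2^{-L}$.
Suppose that they are multiples of $2^{-l}$, with $l\geq1$. For each $i$, the
values of $Z_i$ whose probability is an odd multiple of $2^{-l}$ are even in
number, and we group them in pairs $\{z,z'\}$. We move a mass $2^{-l}$ inside each
pair, in the direction given by Theorem~\ref{thm:komlos} for the vectors
$2^{-l}(z-z')$. All probabilities become multiples of $2^{-l+1}$, and each
coordinate of $\sum_i\E Z_i$ changes by at most $8\rho2^{-l}$. Doing this for
$l=L,\dots,1$ makes every $Z_i$ constant.
\end{proof}

We determine all the orientations together, by repeated halving, as is done for
multicolour discrepancy in~\cite{DS}. The gain comes from halving the same block
of positions in all edges at once. We maintain a partition $\mathcal B$ of $[r]$
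into blocks and, for every edge $S$, a partition of $S$ into pieces $S_B$
($B\in\mathcal B$) with $|S_B|=|B|$.

The {\em type} of a $p$-set $P$ of positions is $(|P\cap B|)_{B\in\mathcal B}$. The
type of a $p$-set $U\subseteq S$ in $S$ is $(|U\cap S_B|)_{B\in\mathcal B}$. Let
$\nu(P)=\prod_B\binom{|B|}{|P\cap B|}$ be the number of $p$-subsets of $[r]$ with
the type of $P$, and let
$$F(U,P)=\frac1{\nu(P)}\big|\{S\in\cH: U\subseteq S\text{ and $U$ has in $S$ the type of }P\}\big|.$$
With a single block $F(U,P)=d(U)/N$. When all blocks are singletons the pieces
define an orientation, and $F(U,P)=d_P(U)$.

\medskip
\begin{algorithm}[H]
\KwData{An $r$-uniform hypergraph $\cH$}
\KwResult{An orientation of $\cH$}
$\mathcal B\gets\{[r]\}$\\
\While{some block $B$ has size $b\geq2$}{
  Replace $B$ by two blocks $B',B''$ of sizes $b'=\lceil b/2\rceil$ and $b''=\lfloor b/2\rfloor$\\
  Split all the pieces $S_B$ into $S_{B'},S_{B''}$ as in Claim~\ref{cl:split}
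}
\caption{Halving the positions}\label{algo:halve}
\end{algorithm}
\medskip

Consider one step, and denote by $\nu',F'$ the values of $\nu,F$ after it. We say
that $P$ is {\em cut} if $0<|P\cap B|<b$. If $P$ is not cut, then
$\nu'(P)=\nu(P)$ and $F'(U,P)=F(U,P)$. Put $t=\binom{r-2}{p-1}$.

\begin{claim}\label{cl:split}
If $P$ is cut then $\nu'(P)\leq\frac34\nu(P)$. Moreover, the pieces can be split
so that $|F'(U,P)-F(U,P)|\leq23\sqrt t\,\nu(P)^{-1/4}$ for all $U$ and all cut $P$.
\end{claim}

\begin{proofclaim}
The ratio $\nu'(P)/\nu(P)$ is the probability that a random $b'$-subset of $B$
meets $J=P\cap B$ in a prescribed number of elements. Generate this subset by
pairing the elements of $B$ at random, taking one random element of each pair,
and taking the unpaired element if there is one. Fix an element of the smaller of
$J$ and $B\setminus J$. With probability at least $1/2$ it is paired with an
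element of the other set, and in that case no intersection size has conditional
probability above $1/2$. The ratio is therefore at most $3/4$.

Now split each $S_B$ uniformly at random. Define a vector $Z_S$ whose coordinates
are the pairs $(U,a)$, where $a$ is the new type of some cut set. The coordinate
$(U,a)$ equals $\nu(a)^{1/4}/\nu'(a)$ if $U\subseteq S$ has new type $a$ in $S$, and
$0$ otherwise. If $P$ has new type $a$, the coordinate $(U,a)$ of $\sum_SZ_S$ is
$\nu(P)^{1/4}F'(U,P)$, and its expectation is $\nu(P)^{1/4}F(U,P)$.

Exactly $\nu'(a)$ subsets of $S$ have new type $a$. Grouping the types according
to $j=|P\cap B|$ and $j'=|P\cap B'|$, we get
$$\|Z_S\|_2^2=\sum_a\frac{\nu(a)^{1/2}}{\nu'(a)}\leq\sum_{j=1}^{b-1}\binom{r-b}{p-j}c_j,
\qquad c_j=\binom bj^{1/2}\sum_{j'}\binom{b'}{j'}^{-1}\binom{b''}{j-j'}^{-1}.$$
For $j\in\{1,b-1\}$ we have $c_j=\sqrt b\,(1/b'+1/b'')\leq4$. For $2\leq j\leq b-2$
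the sum over $j'$ is at most $3$, and
$$\binom bj=\frac{b(b-1)}{j(b-j)}\binom{b-2}{j-1}\leq\frac32(b-2)\binom{b-2}{j-1}\leq\frac32\binom{b-2}{j-1}^2.$$
So $c_j\leq4\binom{b-2}{j-1}$ in all cases, and Vandermonde's identity gives
$\|Z_S\|_2^2\leq4t$. As $Z_S$ is nonnegative, its support has diameter at most
$\sqrt{8t}$. Lemma~\ref{lem:choice} gives the required splits, since $8\sqrt8<23$.
\end{proofclaim}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Fix $P$ and list the steps of Algorithm~\ref{algo:halve} that cut it, from the last
to the first. Just before the $i$-th of them, $\nu(P)\geq(4/3)^i$. Hence
$$|d_P(U)-d(U)/N|\leq23\sqrt t\sum_{i\geq1}(3/4)^{i/4}\leq350\sqrt t$$
for every $U$, and the $p$-imbalance is at most $700\sqrt t$.
\end{proof}

Our second algorithm orients the edges one at a time. We call a pair $(U,P)$ a
{\em cell}. Fixing an enumeration of an edge $S$ identifies its orientations with
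the permutations of $[r]$, and the cells with $U\subseteq S$ with the entries of an
$N\times N$ matrix.

\medskip
\begin{algorithm}[H]
\KwData{An $r$-uniform hypergraph $\cH$, and the law of $(g,\pi,g')$ from Lemma~\ref{lem:step}}
\KwResult{A random orientation of $\cH$}
Give every cell an independent value of law $\varphi$\\
\For{each edge $S$}{
  $g\gets$ the matrix of values of the cells $(U,P)$ with $U\subseteq S$\\
  Sample $(\pi,g')$ from its conditional law given $g$\\
  Orient $S$ by $\pi$, and replace $g$ by $g'$
}
\caption{A stationary walk}\label{algo:walk}
\end{algorithm}
\medskip

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
By induction, the values of the cells are independent and of law $\varphi$ after
every step of Algorithm~\ref{algo:walk}. So each step satisfies~\eqref{eq:success}
with probability at least $1-\exp(-2r^\delta)$. If $\cH$ has at most
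$\exp(r^\delta)$ edges, then with positive probability all steps do. In that case
$d_P(U)-d(U)/N$ is the final value of the cell $(U,P)$ minus its initial value.
When $d(U)>0$ both values lie in $[-3s,3s]$. The $p$-imbalance is thus at most
$12s=384\sqrt{N/(r\log r)}$.
\end{proof}

Note that Algorithm~\ref{algo:walk} is online: it orients each edge without knowing
the later ones, and the same bound holds at all times.

%%%%%%%%%%%%%%%%%%%%%%

\section{Obstructions}\label{sec:obs}

The lower bounds in Theorems~\ref{thm:all} and~\ref{thm:exact} are both contained
in the next lemma.

\begin{lemma}\label{lem:lower}
For all $1\leq p\leq r-1$ we have $f(r,p,r^{701p^2})\geq10^{-3}\sqrt{N/(r\log r)}$.
\end{lemma}

\begin{proof}
A single edge has $p$-imbalance $1$, so we may assume that $N\geq10^6r\log r$. Then
$r\geq20$ and $2\leq p\leq r-2$. Put
$$\lambda=\Big\lfloor\frac N{400\,r\log r}\Big\rfloor\geq2500,\qquad n=r^{700p},\qquad
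m=\lambda\binom np\leq r^{701p^2}.$$
We have $400\,r\log r\leq N/\lambda\leq401\,r\log r$. On the vertex set $[n]$ there
are $M=N\binom np$ cells, and $mN=\lambda M$.

Let $X,X_1,\dots,X_m$ be independent, uniformly random oriented $r$-subsets of
$[n]$. We identify each with the indicator vector of the $N$ cells
$(U,\sigma(U))$ that it covers, and we write $|X\cap X_i|$ for the number of common
vertices. Let $D=\sum_iX_i$. Overlaps are measured by
$$\Omega=\E_X\exp\bigg(\frac1\lambda\sum_{i:\,|X\cap X_i|>p}\binom{|X\cap X_i|}p\bigg),$$
which does not depend on the orientations of the $X_i$. We have
$\Pr[|X\cap X_i|=y]\leq(r^2/n)^y$ and $\binom yp/\lambda\leq Ny/(r\lambda)\leq401y\log r$.
Hence
$$\E\,\Omega\leq\exp\Big(m\sum_{y>p}(r^{403}/n)^y\Big)\leq\exp\big(2r^{p+403(p+1)}/n\big)\leq2.$$
Call the sequence $(X_i)$ {\em flat} if $\Omega\leq20$ and
$\|D-\lambda\one\|_1\leq\sqrt\lambda M/20$.

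\begin{claim}\label{cl:flat}
The sequence is flat with probability at most $r^{-2rm}$.
\end{claim}

\begin{proofclaim}
The idea is that a random half of a flat sequence fluctuates, and that the other
half must cancel this fluctuation. Give the indices independent uniform signs, and
let $D^+$ and $D^-$ be the sums of the $X_i$ of each sign. Put
$\beta=1/(7\sqrt\lambda)$. A vector $z$ with entries in $\{-1,0,1\}$, indexed by the
cells, is a {\em witness} if
\begin{equation}\label{eq:witness}
\ip z{\lambda\one-D^+}\leq-\sqrt\lambda M/5\qquad\text{and}\qquad
\E_Xe^{-\beta\ip zX}\leq480\sqrt\lambda\,e^{\beta^2N/2}.
\end{equation}
Whether $z$ is a witness depends only on $D^+$.

We first fix a flat sequence, and show that a witness exists with probability at
least $1/(24\sqrt\lambda)$ over the signs. Let $z_c$ be the sign of $D^+_c-D^-_c$ if
$D_c\geq\lambda/2$, and $0$ otherwise. A sum of $k$ random signs has mean absolute
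value at least $\sqrt{k/2}$. Also
$\sqrt k\,\one[k\geq\lambda/2]\geq\sqrt\lambda-2|k-\lambda|/\sqrt\lambda$. Therefore
$$\E\big[-\ip z{D^-}\big]=\frac12\sum_{c:\,D_c\geq\lambda/2}\E|D^+_c-D^-_c|
\geq\frac{\sqrt\lambda M-M/10}{2\sqrt2}\geq\frac{\sqrt\lambda M}3.$$
As $-\ip z{D^-}\leq\lambda M$, we have $\ip z{D^-}\leq-\sqrt\lambda M/4$ with
probability at least $1/(12\sqrt\lambda)$. By flatness, this implies the first
condition in~\eqref{eq:witness}.

For the second condition, fix $X$ and condition on the signs of the $X_i$ with
$|X\cap X_i|>p$. Every other $X_i$ covers at most one cell of $X$, so the $z_c$ with
$c$ covered by $X$ are conditionally independent. Suppose that $j_c$ of the signs
at $c$ have been fixed. Then the conditional mean of $z_c$ is at most
$4j_c/\sqrt\lambda$ in absolute value. This is clear if $j_c=0$, if $D_c<\lambda/2$
or if $j_c>D_c/2$. Otherwise at least $\lambda/4$ signs are free. Their sum has at
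most $2j_c$ possible values in $[-j_c,j_c]$, each of probability at most
$2/\sqrt\lambda$, and the bound follows by symmetry. By Hoeffding's lemma, the
conditional mean of $e^{-\beta z_c}$ is at most $\exp(\beta^2/2+j_c/\lambda)$.

Taking the product over $c$ and averaging over $X$, we find that
$\E_Xe^{-\beta\ip zX}$ has expectation at most $\Omega e^{\beta^2N/2}$. By Markov's
inequality the second condition fails with probability at most
$1/(24\sqrt\lambda)$. So a witness exists with the stated probability.

We now expose the randomness in the other order. Condition on the signs and on
the $X_i$ with a positive sign, and fix a witness $z$ if there is one. Flatness
would force
$$\ip z{D^-}=\ip z{\lambda\one-D^+}+\ip z{D-\lambda\one}\leq-\sqrt\lambda M/7.$$
The remaining $X_i$ are independent and uniform. By~\eqref{eq:witness} and Markov's
inequality, this event has probability at most
$(480\sqrt\lambda\,e^{\beta^2N/2})^me^{-M/49}=(480\sqrt\lambda)^me^{-M/98}$. Combining
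the two estimates and using $\lambda\leq2^r$, we get
$$\Pr[\text{flat}]\leq24\sqrt\lambda\,(480\sqrt\lambda)^me^{-M/98}
\leq\big(12000\,\lambda\,e^{-N/(98\lambda)}\big)^m\leq r^{-2rm}.$$
\end{proofclaim}

Given the underlying $r$-sets, all $r!^m$ orientations are equally likely. So the
probability that these sets have some flat orientation is at most
$r!^mr^{-2rm}<1/2$.

Let $R$ be the number of these sets that repeat an earlier one, and let
$Z=\sum_U|d(U)-\lambda N|+2NR$. Each $d(U)$ is binomial with mean $\lambda N$, and
$\E R\leq m^2/\binom nr\leq m\lambda r/(n-r)$. Hence
$$\E Z\leq\frac{\sqrt\lambda M}{\sqrt N}+\frac{2\lambda^2r}{n-r}M\leq\frac{\sqrt\lambda M}{400}.$$
By Markov's inequality we can choose the sets so that $\Omega\leq20$,
$Z\leq\sqrt\lambda M/40$, and no orientation is flat. Let $\cH$ be the hypergraph they
form once repetitions are removed. An orientation of $\cH$ of $p$-imbalance $h$,
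extended arbitrarily to the repeated sets, satisfies
$\|D-\lambda\one\|_1\leq hM+Z$. It is not flat, so
$h>\sqrt\lambda/40\geq10^{-3}\sqrt{N/(r\log r)}$.
\end{proof}

Lemma~\ref{lem:lower} says nothing for small $r$. To prove Theorem~\ref{thm:class}
we compare two known counts. An $(n,r,p,\lambda)$-{\em design} is an $r$-uniform
hypergraph on $[n]$ in which $d(U)=\lambda$ for every $p$-set $U$.

\begin{theorem}[Keevash~{\cite[Theorem 6.1]{Keevash}}]\label{thm:keevash}
Fix $r,p,\lambda$, and let $n\to\infty$ through integers such that $\binom{r-i}{p-i}$
divides $\lambda\binom{n-i}{p-i}$ for $0\leq i<p$. With $k=\binom{n-p}{r-p}$, the number
of $(n,r,p,\lambda)$-designs is
$\lambda!^{-\binom np}\big((\lambda/e)^{N-1}k+o(k)\big)^{\lambda\binom np/N}$.
\end{theorem}

\begin{theorem}[Luria~{\cite[Theorem 3.1]{Luria}}]\label{thm:luria}
Fix $N$. An $N$-uniform $\Delta$-regular hypergraph on $M$ vertices, where
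$\Delta\to\infty$ and all pairs of vertices have codegree $o(\Delta)$, has at most
$\big((1+o(1))\Delta/e^{N-1}\big)^{M/N}$ perfect matchings.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The cases $p=1$ and $p=r-1$ are in~\cite{CWY}, so let $2\leq p\leq r-2$. Take
$\lambda=N$ and let $n\to\infty$ with $n\equiv r$ modulo $r!^2$. The divisibility
conditions then hold.

In a $p$-equitable orientation of an $(n,r,p,N)$-design, every cell is covered
exactly once. Such an orientation is thus a perfect matching of the $N$-uniform
hypergraph whose vertices are the cells and whose edges are the oriented $r$-sets.
This hypergraph is regular of degree $kr!/N$, and its codegrees are
$O(n^{r-p-1})=o(k)$. By Theorems~\ref{thm:keevash} and~\ref{thm:luria}, the proportion
of designs with a $p$-equitable orientation is at most
$$\Big((1+o(1))\frac{r!\,N!}{N^N}\Big)^{\binom np}.$$
Since $N\geq\binom r2\geq6$, we have $r!<2^{\binom r2}\leq2^N\leq N^N/N!$. So this
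proportion tends to $0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Stationary steps}\label{sec:steps}

This section proves Lemma~\ref{lem:step}. We fix $p\geq2$ and a constant
$\epsilon>0$ that is small in terms of $p$. We assume that $r$ is large, and implied
constants depend only on $p$. Put
$$\tau=sr^{-\epsilon},\qquad q=2\lceil r^{5\epsilon}\rceil.$$
Let $\pi,\pi'$ be independent uniform permutations, $x=x(\pi)$ and $x'=x(\pi')$. We
index the entries of an $N\times N$ matrix by a single letter $i$.

Up to a very small error, we will take $g=h+w-x/2$ and $g'=h+w+x/2$. The matrix $h$
has independent entries of size about $s$. It hides the part of $x$ that involves
more than $q$ entries at a time. The matrix $w$ is a smaller noise, of size about
$\tau$, whose law depends on $x$. As in an Edgeworth expansion, it corrects the
moments of order at most $q$.

We need some standard facts on Gaussian measures (see~\cite{Janson}). For a form $F$
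of degree $j$ in $\xi\in\R^{N\times N}$, let $|F|$ be the Euclidean norm of its
symmetric coefficient tensor. Any other tensor representing $F$ has norm at least
$|F|$.

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be a centred Gaussian density with covariance at least $t^2I$, and let
$F$ be a form of degree $j$. Then $H=F(-\nabla)\gamma/\gamma$ lies in the $j$-th
Hermite subspace of $L^2(\gamma)$, and $\|H\|_2\leq\sqrt{j!}\,|F|\,t^{-j}$, with
equality if the covariance is $t^2I$. Moreover $\|H\|_q\leq q^{j/2}\|H\|_2$.
\end{lemma}

Let $\gamma_t$ be the centred Gaussian density with covariance $t^2I$. For a power
series $F$ with homogeneous parts $F_j$, put $\|F\|_t^2=\sum_jj!\,|F_j|^2t^{-2j}$,
and let $\ip\cdot\cdot_t$ be the associated inner product. Distinct monomials are
orthogonal, and $F\mapsto F(-\nabla)\gamma_t/\gamma_t$ is an isometry into
$L^2(\gamma_t)$. The Laplace transform of $F(-\nabla)\gamma_t$ is
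$F(\xi)e^{t^2\|\xi\|^2/2}$, so multiplying $F$ by $e^{\ip a\xi}$ translates this
function by $a$. Finally, the map $\xi\mapsto(\xi,\xi)$ has norm $\sqrt2$, so a series
in two sets of variables satisfies
\begin{equation}\label{eq:diag}
\|F(\xi,\xi)\|_t\leq\|F(\xi,\zeta)\|_{t/\sqrt2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We begin with the overlap $K=\sum_i|x_ix'_i|$ of two random steps. Its exponential
moment is where the factor $r\log r$ comes from.

\begin{claim}\label{cl:overlap}
We have $\E\exp(256K/s^2)=O(1)$, and $\E K^j\leq(Cj)^{pj}$ for all $j\geq1$, where
$C=O(1)$.
\end{claim}

\begin{proofclaim}
A row $U$ contributes at most $1$ to $K$ if $\pi(U)=\pi'(U)$, and at most $3/N$
otherwise. Let $Y$ be the number of cycles of length at most $p$ of $\pi^{-1}\pi'$. An
invariant $p$-set is a union of such cycles, so $K\leq3+\sum_{j=1}^p\binom Yj$. The
expected number of $y$-tuples of distinct cycles of lengths $l_1,\dots,l_y$ is at most
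$1/(l_1\cdots l_y)$. Hence $\Pr[Y\geq y]\leq\E\binom Yy\leq p^y/y!$. Together with
$K\leq3+Y^p$, this gives the second bound.

As $\binom Yj\leq(Y/r)^j\binom rj$, we also have $K\leq3+Y+2N(Y/r)^2$. Moreover
$256/s^2=r\log r/(4N)\leq1$. So for $3\leq Y\leq r$,
$$\frac{256K}{s^2}\leq3+Y+\frac{Y^2\log r}{2r}\leq3+Y+\frac12Y\log Y.$$
The first bound follows, because $\sum_y(ep)^yy^{y/2}/y!$ converges.
\end{proofclaim}

\noindent Since $\|\E x^{\otimes j}\|^2=\E\ip x{x'}^j$, we obtain
\begin{equation}\label{eq:moments}
\|\E x^{\otimes3}\|=O(1)\qquad\text{and}\qquad\|\E x^{\otimes j}\|\leq q^{pj}\quad\text{for }j\leq q+2.
\end{equation}
We now construct the correction. Write $\ell=\ip x\xi$.

\begin{claim}\label{cl:correct}
There are a quadratic form $Q_x$ and an even polynomial
$W_x=W_{x,2}+W_{x,4}+\dots+W_{x,q}$, both depending on $x$, such that the series
$A_x=e^{Q_x}(1+W_x)$ satisfies
\begin{equation}\label{eq:match}
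\E\big[e^{\pm\ell/2}A_x\big]=1+\text{terms of degree greater than }q.
\end{equation}
Moreover, for every $x$, we have $|Q_x|=O(r^{p/2})$, all eigenvalues of $Q_x$ are
$O(r^{(p-1)/2})$, and
\begin{equation}\label{eq:Wsmall}
\sum_kq^k\,|W_{x,k}|\,(5/\tau)^k\leq1/2.
\end{equation}
\end{claim}

\begin{proofclaim}
We use classical facts on representations of the symmetric group $\mathfrak S_r$
(see~\cite{James}). The permutation module on $p$-sets is $V_0\oplus\dots\oplus V_p$.
The $V_l$ are absolutely irreducible and pairwise non-isomorphic, of dimensions
$d_l=\binom rl-\binom r{l-1}$. The group $\mathfrak S_r\times\mathfrak S_r$ acts on
matrices by permuting rows and columns, and it preserves the law of $x$. Under this
action the spaces $\cV_l=V_l\otimes V_l$ are irreducible and pairwise non-isomorphic.

Let $\cV=\cV_1\oplus\dots\oplus\cV_p$. In this proof, $y_l$ denotes the component in
$\cV_l$ of a matrix $y\in\cV$. We have $x\in\cV$, $\|x_l\|^2=d_l$ and $\E x=0$. By
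Schur's orthogonality relations, the covariance of $x$ is $1/d_l$ times the identity
on each $\cV_l$, with no cross terms.

Let $R\in\cV^{\otimes(k+1)}$ be an invariant tensor, and let $R_l$ be its part with
first factor in $\cV_l$. For $y\in\cV$, let $L_Ry\in\cV^{\otimes k}$ be the contraction
of the first factor of $R$ with $\sum_ld_ly_l$. The map $L_R$ is equivariant. By
Schur's lemma, $L_R^*L_R$ acts on each $\cV_l$ as a scalar, and taking the trace shows
that this scalar is $\|R_l\|^2$. Therefore
\begin{equation}\label{eq:L}
\E[x\otimes L_Rx]=R,\qquad\|L_R\|_{\rm op}\leq\|R\|,\qquad
\|L_Rx\|^2=\sum_ld_l\|R_l\|^2\leq N\|R\|^2.
\end{equation}
From now on we also read tensors as forms in $\xi$.

\smallskip
{\em The quadratic form.} Decompose $-\E x^{\otimes3}/24$ into its components in the
spaces $\cV_{l_1}\otimes\cV_{l_2}\otimes\cV_{l_3}$. In each component, permute the factors
so that the smallest index comes first. The sum is an invariant tensor $R$ of norm
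$O(1)$ that represents the form $-\E\ell^3/24$. Put $Q_x=L_Rx$. By~\eqref{eq:L}, we have
$\E[\ell Q_x]=-\E\ell^3/24$ and $|Q_x|=O(\sqrt N)$.

The components whose first index is less than $p$ contribute to $Q_x$ a form of norm
$O(\sqrt{d_{p-1}})=O(r^{(p-1)/2})$. The only other one is
$R^\circ=-\E x_p^{\otimes3}/24$. It contributes a symmetric operator $L_{R^\circ}x$ on
$\cV_p$, whose eigenvalues we now bound. By equivariance we may assume that $\pi$ is the
identity. The operator then commutes with the diagonal action of $\mathfrak S_r$, so its
eigenspaces are representations of $\mathfrak S_r$. Three kinds of irreducible
representations have to be considered.
\begin{itemize}
\item The sign representation does not occur, because every entry $(U,P)$ is fixed by
some transposition.
\item The trivial representation occurs once, and is spanned by $x_p$. Its eigenvalue is
$\ip{R^\circ}{x_p^{\otimes3}}$. By invariance this equals
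$\ip{R^\circ}{\E x_p^{\otimes3}}=-24\|R^\circ\|^2=O(1)$.
\item All others have dimension at least $r-1$. The squares of the eigenvalues sum to
$O(N)$, so an eigenvalue of multiplicity at least $r-1$ is $O(\sqrt{N/r})$.
\end{itemize}
Thus all eigenvalues of $Q_x$ are $O(r^{(p-1)/2})$.

\smallskip
{\em The polynomial.} We define $W_{x,k}=u_k+L_kx$ by induction on the even integer $k$,
where $u_k$ is an invariant form of degree $k$ and $L_k$ is an equivariant linear map. We
start with $u_0=1$ and $L_0=0$. For $2\leq k\leq q$, let $G_k$ and $G_{k+1}$ be the parts
of degree $k$ and $k+1$ of
$$\E\Big[e^{\ell/2+Q_x}\sum_{k'\leq k-2}W_{x,k'}\Big].$$
They are invariant forms whose tensors lie in powers of $\cV$. Put $u_k=-G_k$ and
$L_k=-2L_{G_{k+1}}$. Adding $W_{x,k}$ to the sum leaves the degrees below $k$ unchanged. It
adds $\E W_{x,k}=-G_k$ in degree $k$, and $\E[\ell W_{x,k}]/2=-G_{k+1}$ in degree $k+1$. As
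$\E\ell=0$, this proves~\eqref{eq:match} with the sign $+$. The other sign follows because
$A_x$ is even. At the first step $G_3=\E[\ell^3/48+\ell Q_x/2]=0$, so $L_2=0$.

Let $a_k=\max(|u_k|,\|L_k\|_{\rm op})$. For each $k'$, each of $G_k$ and $G_{k+1}$ contains
at most $q$ terms $\E[\ell^{\,i}Q_x^{\,j}W_{x,k'}]$, with coefficients at most $1$. In these
terms $j\leq k-k'$ and $i+j+1\leq k-k'+2\leq2(k-k')$. Such a term is the sum of the images of
$\E x^{\otimes(i+j)}$ and $\E x^{\otimes(i+j+1)}$ under two linear maps, each of norm at most
$\|L_R\|_{\rm op}^j\,a_{k'}\leq q^ja_{k'}$. So~\eqref{eq:moments} and~\eqref{eq:L} give
$$a_k\leq4q\sum_{k'\leq k-2}q^{(2p+1)(k-k')}a_{k'},$$
and by induction $a_k\leq q^{(2p+3)k}$.

Now $|W_{x,2}|\leq a_2$, and $|W_{x,k}|\leq2\sqrt Na_k$ for $k\geq4$. Put
$\eta=5q^{2p+4}/\tau$, so that $\eta\leq r^{-(p-1)/2+O(\epsilon)}$. The sum
in~\eqref{eq:Wsmall} is at most $\eta^2+4\sqrt N\eta^4$. This is $o(1)$, since $p/2<2(p-1)$
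and $\epsilon$ is small.
\end{proofclaim}

Let $\psi_x=A_x(-\nabla)\gamma_\tau$. It has integral $1$, and we show next that it is nearly
a probability density.

\begin{claim}\label{cl:positive}
The negative part of $\psi_x$ has integral at most $2^{-q}$. Moreover,
$B=\max_x\|A_x\|_{\tau/3}$ satisfies $B\leq e^{o(q)}$.
\end{claim}

\begin{proofclaim}
The eigenvalues $\kappa$ of $Q_x$ are $o(\tau^2)$. Diagonalising $Q_x$ gives, for $t=\tau/5$,
$$\|e^{Q_x}\|_t^2=\prod_\kappa\big(1-4\kappa^2/t^4\big)^{-1/2}\leq\exp\big(O(N/\tau^4)\big).$$
Here $N/\tau^4=O(r^{2-p+4\epsilon}\log^2r)=o(q)$. By~\eqref{eq:Wsmall} we have
$\|1+W_x\|_{\tau/5}\leq2$, and~\eqref{eq:diag} gives the bound on $B$.

Comparing Laplace transforms shows that $\psi_x=(1+W_x(-\nabla))\gamma$, where $\gamma$ is the
centred Gaussian density with covariance $\tau^2I+2Q_x$. This covariance is at least
$(\tau/5)^2I$. Write $\psi_x=(1+H)\gamma$. By Lemma~\ref{lem:gauss} and~\eqref{eq:Wsmall}, the
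norm of $H$ in $L^q(\gamma)$ is at most $1/2$. The negative part of $1+H$ is at most $|H|^q$,
so its integral against $\gamma$ is at most $2^{-q}$.
\end{proofclaim}

We now choose the law of the entries of $h$. Let $\mu(u)=\max(s-|u|,\tau)$, and define the
probability density
$$\varphi_0(u)=Z^{-1}\mu(u)^2\exp\big(-2\max(|u|-s+\tau,0)/\tau\big).$$
The normalising constant satisfies $Z\geq2\int_0^{s/2}(s-u)^2du\geq s^3/2$. We have
$|(\log\varphi_0)'|=2/\mu$ almost everywhere, and $\mu$ is $1$-Lipschitz and at least $\tau$.
Hence $|\varphi_0(u-a)/\varphi_0(u)-1|\leq8|a|/\mu(u)$ for $|a|\leq1/2$. As
$\int\varphi_0/\mu^2\leq2s/Z\leq4/s^2$, it follows that
\begin{equation}\label{eq:chi}
\int\frac{(\varphi_0(u-a)-\varphi_0(u))^2}{\varphi_0(u)}\,du\leq\frac{256a^2}{s^2}\qquad(|a|\leq1/2).
\end{equation}
Let $\rho_0$ be the product of $N^2$ copies of $\varphi_0$, and let $T_y$ denote translation by $y$.

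\begin{claim}\label{cl:close}
For both signs,
$\big\|\E\big[T_{\pm x/2}(\rho_0*\psi_x)\big]-\rho_0*\gamma_\tau\big\|_1\leq2^{-q+o(q)}$.
\end{claim}

\begin{proofclaim}
We treat the sign $+$; the other case is identical. Let $1+\Delta_i$ be the translation of the
entry $i$ by $x_i/2$. Then $T_{x/2}=\sum_I\prod_{i\in I}\Delta_i$, where $I$ ranges over all sets of
entries. Write $T_{x/2}=\Lambda_x+\Lambda'_x$, where $\Lambda_x$ collects the terms with $|I|\leq q$.
The function to be bounded is
\begin{equation}\label{eq:twoparts}
\rho_0*\big(\E[\Lambda_x\psi_x]-\gamma_\tau\big)+\E\big[(\Lambda'_x\rho_0)*\psi_x\big].
\end{equation}

In the first term, $\E[\Lambda_x\psi_x]-\gamma_\tau=F(-\nabla)\gamma_\tau$, where
$$F=\E[E_xA_x]-1,\qquad E_x=\sum_{|I|\leq q}\ \prod_{i\in I}\big(e^{x_i\xi_i/2}-1\big).$$
The series $E_x$ and $e^{\ell/2}$ agree up to degree $q$. So by~\eqref{eq:match}, $F$ has no term of
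degree at most $q$. The first term of~\eqref{eq:twoparts} thus has $L^1$ norm at most
$$\|F\|_\tau\leq2^{-q}\|F\|_{\tau/2}\leq2^{-q}\|1+F\|_{\tau/2}.$$
Terms of $E_x$ with different sets $I$ are orthogonal, which gives
$$|\ip{E_x}{E_{x'}}_{\tau/3}|=\Big|\sum_{|I|\leq q}\ \prod_{i\in I}\big(e^{9x_ix'_i/(4\tau^2)}-1\big)\Big|
\leq\sum_{j\leq q}(5K/\tau^2)^j.$$
By Claim~\ref{cl:overlap}, the last sum has expectation at most
$\sum_{j\leq q}(5(Cq)^p/\tau^2)^j\leq2$. Using~\eqref{eq:diag}, we conclude that
$$\|1+F\|_{\tau/2}^2\leq\big\|\E[E_x(\xi)A_x(\zeta)]\big\|_{\tau/3}^2
=\E\big[\ip{E_x}{E_{x'}}_{\tau/3}\ip{A_x}{A_{x'}}_{\tau/3}\big]\leq2B^2.$$

The $L^1$ norm of the second term of~\eqref{eq:twoparts} is at most that of
$\E[(\Lambda'_x\rho_0)\otimes\psi_x]$ on the product space. This in turn is at most the norm in
$L^2(\rho_0\otimes\gamma_\tau)$ of its ratio to $\rho_0\otimes\gamma_\tau$. Each
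$\Delta_i\varphi_0/\varphi_0$ has mean zero under $\varphi_0$, so terms with different sets $I$ are again
orthogonal. The square of this $L^2$ norm is therefore
$$\E\Big[\ip{A_x}{A_{x'}}_\tau\sum_{|I|>q}\ \prod_{i\in I}c_i\Big],\qquad
c_i=\int\frac{(T_{x_i/2}\varphi_0-\varphi_0)(T_{x'_i/2}\varphi_0-\varphi_0)}{\varphi_0}.$$
By~\eqref{eq:chi} and the Cauchy--Schwarz inequality, $|c_i|\leq64|x_ix'_i|/s^2$. So the square is at
most
$$B^2\,\E\sum_{j>q}\frac{(64K/s^2)^j}{j!}\leq B^2\,4^{-q}\,\E\exp(256K/s^2)=O(B^24^{-q}),$$
by Claim~\ref{cl:overlap}. Both terms of~\eqref{eq:twoparts} thus have $L^1$ norm $O(2^{-q}B)$, and
$B\leq e^{o(q)}$.
\end{proofclaim}

We can now finish the proof. Let $\varphi$ be the convolution of $\varphi_0$ with the centred Gaussian law
of variance $\tau^2$. Then $\rho_0*\gamma_\tau$ is the law of a matrix with independent entries of law
$\varphi$. Choose $\pi$ uniformly. Given $\pi$, choose $w$ with density proportional to the positive part of
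$\psi_x$. Independently, choose $h$ with density $\rho_0$.

By Claims~\ref{cl:positive} and~\ref{cl:close}, the laws of $h+w-x/2$ and $h+w+x/2$ are both within total
variation distance $2^{-q/2}$ of $\rho_0*\gamma_\tau$. On a larger probability space we can therefore find
$g$ and $g'$, both of law exactly $\rho_0*\gamma_\tau$, which equal these two matrices except with
probability $2\cdot2^{-q/2}$. When they do, $g'=g+x(\pi)$.

Finally, $\varphi_0$ has mass at most $e^{-s/\tau}$ outside $[-2s,2s]$, and the Gaussian has mass at most
$2e^{-s^2/(2\tau^2)}$ outside $[-s,s]$. Since $s/\tau=r^\epsilon$, condition~\eqref{eq:success} fails with
probability at most $2\cdot2^{-q/2}+6N^2e^{-r^\epsilon}$. This is less than $\exp(-2r^\delta)$ for
$\delta=\epsilon/2$.
\end{proof}

\end{document}
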